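\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\title{Iterated Stochastic Integrals of a $Q$-Wiener Process --\\
Error Estimates by a Gram--Schmidt Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leonhard and R\"o{\ss}ler gave mean-square error estimates for two algorithms
that simulate twofold iterated integrals of a $Q$-Wiener process. Their main
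result concerns the second algorithm, in which the tail of a Fourier series is
replaced by a Gaussian vector. We give a short and elementary proof of this
result. One Gram--Schmidt orthogonalization of the discarded Fourier
coefficients produces the Gaussian vector, and the error in each L\'evy area is
then a single inner product. No covariance matrices or matrix square roots have
to be compared. Both estimates of Leonhard and R\"o{\ss}ler for this algorithm
follow from one stronger bound, which is independent of the number of Brownian
motions if the eigenvalues of $Q$ are $O(j^{-\rho})$ with $\rho>3/2$.
\end{abstract}

\section{Introduction}
The Milstein scheme \cite{Mil} for a stochastic differential equation driven by
Brownian motions $\beta^1,\dots,\beta^K$ contains the It\^o integrals
\[
 I_{(i,j)}=\int_t^{t+h}\int_t^s\dd\beta^i_u\dd\beta^j_s .
\]
Unless the noise is commutative, they have to be simulated together with the
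increments. Kloeden, Platen, and Wright \cite{KPW} keep $D$ terms of a Fourier
series, which leaves a root mean-square error of order $h/\sqrt D$. Wiktorsson
\cite{Wik} adds a Gaussian substitute for the remaining terms and obtains
approximations $\hat I_{(i,j)}$ with
\[
 \sum_{i<j}\E\big[|I_{(i,j)}-\hat I_{(i,j)}|^2\big]
 \le\frac{5h^2}{24\pi^2D^2}\,K^2(K-1).
\]

For stochastic partial differential equations, the Milstein scheme of Jentzen
and R\"ockner \cite{JR} leads to the Hilbert space valued integral
\begin{equation}\label{Int}
 \I=\int_t^{t+h}\Psi\Big(\int_t^s\Phi\dd W_u\Big)\dd W_s ,
\end{equation}
where $W$ is a $Q$-Wiener process. Now $K$ counts the retained eigenvalues
$\eta_j$ of $Q$. It grows with the required accuracy, so the dependence of the
error on $K$ matters. Leonhard and R\"o{\ss}ler \cite{LR} carried the two methods
over to \eqref{Int} as Algorithm~1 and Algorithm~2. Apart from the error of
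projecting $W$, their bound for Algorithm~1 is $C_Qh/\sqrt D$. Their main result
\cite[Theorems~2.4 and~2.6]{LR} consists of the two bounds
\begin{equation}\label{LRbounds}
 C_Q\frac hD\sqrt{K^2(K-1)}
 \qquad\text{and}\qquad
 C_Q\frac hD\Big(\min_{j\le K}\eta_j\Big)^{-1/2}
\end{equation}
for Algorithm~2.\footnote{Statements and numbering refer to the preprint of
September 2017. There, the second bound is derived from
$\|A^{1/2}-G^{1/2}\|_F^2\le\lambda_{\min}(G)^{-1/2}\|A-G\|_F^2$, in which the
factor should be $\lambda_{\min}(G)^{-1}$. In \cite{HR}, the journal version is
quoted with the weaker factor $(\min_j\eta_j)^{-1}$. We prove the stronger
statement of the preprint.}

The proofs in \cite{LR} follow Wiktorsson. Given half of the Fourier
coefficients, the tail is Gaussian with a random covariance matrix of order
$K(K-1)/2$. One computes the fluctuations of this matrix and transfers them to
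its square root by a perturbation inequality. Mrongowius and R\"o{\ss}ler
\cite{MR} shortened this route for a variant of the finite dimensional algorithm
by first splitting off a part of the tail that can be simulated exactly, an idea
from \cite{Mil,KPW}. Theirs is the simplest earlier argument that we know. It
still goes through the entries of the random covariance matrix and a square root
inequality, and it yields an error of order $h\sqrt K/D$ for each integral.
Kastner and R\"o{\ss}ler \cite{KR} give such entrywise bounds for both variants.

We use the same splitting, but then reveal the Brownian motions one at a time.
For $i<j$, the part of the tail that is left is an inner product
$\langle y_i,x_j\rangle$, where $x_j$ lists the discarded coefficients of
$\beta^j$ and $y_i$ depends only on $\beta^i$. If the $y_i$ were orthogonal and
of fixed length, these products would be independent Gaussian variables. So we
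orthogonalize the $y_i$, and the error is the distance by which they move. Two
elementary variance bounds show that the error in $I_{(i,j)}$ is
$O(h\sqrt{i}/D)$, whatever the value of $K$. This implies both bounds in
\eqref{LRbounds}.

Orthogonalizing independent Gaussian vectors is a classical device. It underlies
Bartlett's decomposition of a Wishart matrix \cite{Bar}, and it is used to build
couplings in, e.g., \cite{BBH,Ree}. We have not found its application to L\'evy
areas, or the factor $\sqrt i$ in place of $\sqrt K$, in the literature. The
argument is given in Section~\ref{Sec:Main}. We also prove the estimate for
Algorithm~1 and the square root formula in Algorithm~2, so that no result of the
papers above is assumed. Numerical constants are not optimized.

\section{Approximation of Iterated Stochastic Integrals}
We work in the setting of \cite{LR}. Let $H$ and $U$ be separable real Hilbert
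spaces, and let $Q\in L(U)$ be symmetric, nonnegative and of trace class. Its
positive eigenvalues are $\eta_j$, $j\in\J$, with orthonormal eigenvectors
$\tilde e_j$. A $Q$-Wiener process has the form
$W_t=\sum_{j\in\J}\sqrt{\eta_j}\,\beta^j_t\tilde e_j$ with independent Brownian
motions $\beta^j$. Keeping only the indices in an arbitrary set $\J_K\subset\J$
with $K$ elements gives the process $W^K$. We label these indices $1,\dots,K$ such
that $\eta_1\ge\dots\ge\eta_K$, and we put
$\eta^*=\sup_{j\in\J\setminus\J_K}\eta_j$, with $\sup\emptyset=0$.

Let $U_0=Q^{1/2}U$, and let a subscript $U_0$ indicate restriction to this space.
The assumptions of \cite{LR} on the operators in \eqref{Int} are, for some
$\alpha>0$,
\begin{itemize}
 \item[(A1)] $\Phi\in L(U,H)_{U_0}$ and
 $\|\Phi Q^{-\alpha}\|_{L_{HS}(U_0,H)}<\infty$,
 \item[(A2)] $\Psi\in L(H,L(Q^{-\alpha}U,H)_{U_0})$, that is,
 $\|\Psi(x)Q^{-\alpha}\|_{L(U,H)}\le C\|x\|_H$ for all $x\in H$.
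\end{itemize}
For the integral $\I^K$, defined by \eqref{Int} with $W^K$ in place of $W$, it is
enough to assume
\begin{itemize}
 \item[(B1)] $\Phi\in L(U,H)_{U_0}$,
 \item[(B2)] $\Psi\in L(H,L(U,H)_{U_0})$.
\end{itemize}
These conditions enter only through $b_{ij}=\Psi(\Phi\tilde e_i)\tilde e_j$ and
the constants
\[
 C_0=\sup_{i,j\in\J}\|b_{ij}\|_H,\qquad
 C_\alpha^2=\frac12\sum_{i,j\in\J}\eta_i\eta_j
 \big(\eta_i^{-2\alpha}+\eta_j^{-2\alpha}\big)\|b_{ij}\|_H^2 .
\]
Under (B1) and (B2), $C_0$ is finite. Under (A1) and (A2), both are finite,
because $\sum_i\eta_i^{1-2\alpha}\|\Phi\tilde e_i\|_H^2<\infty$ and
$\|b_{ij}\|_H\le C\eta_j^\alpha\|\Phi\tilde e_i\|_H$.

Fix $t\ge0$ and $h>0$, and let $w^j_s=h^{-1/2}(\beta^j_{t+hs}-\beta^j_t)$ for
$s\in[0,1]$. The Fourier coefficients
\[
 V_j=w^j_1,\qquad
 U_{rj}=-\sqrt2\int_0^1\sin(2\pi rs)\dd w^j_s,\qquad
 Z_{rj}=\sqrt2\int_0^1\cos(2\pi rs)\dd w^j_s
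\]
form independent standard Gaussian vectors $V,U_r,Z_r\in\R^K$, $r\ge1$. Let
$L=K(K-1)/2$. We index vectors $A\in\R^L$ by the pairs $i<j$ and set
$A_{ji}=-A_{ij}$ and $A_{ii}=0$. For $x,y\in\R^K$, we write
$x\wedge y=(x_iy_j-x_jy_i)_{i<j}\in\R^L$. The classical expansion of the iterated
integrals \cite{KPW} gives
\begin{equation}\label{Series}
 \I^K=h\sum_{i,j=1}^K\sqrt{\eta_i\eta_j}\,
 \Big(\frac{V_iV_j-\delta_{ij}}2+\frac{A_{ij}}{2\pi}\Big)\,b_{ij},
 \qquad
 A=\sum_{r=1}^\infty\frac1r\,U_r\wedge(Z_r-\sqrt2\,V).
\end{equation}
Indeed, the large bracket equals $I_{(i,j)}/h$. For $i=j$, this is It\^o's
formula. For $i\ne j$, the series
$\sum_r\sin(2\pi rx)/(\pi r)=\frac12\operatorname{sgn}x-x$, $|x|<1$, shows that
\[
 \mathbf 1_{u<s}=\frac12+\sum_{r=1}^\infty
 \frac{\sin(2\pi r(s-u))-\sin(2\pi rs)+\sin(2\pi ru)}{\pi r}
 \qquad\text{in }L^2([0,1]^2),
\]
and one integrates with respect to $\mathrm{d}w^i_u\dd w^j_s$.

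\subsection{Algorithm~1}
For $D\in\mathbb N$, the first algorithm of \cite{LR} truncates the series.
\begin{sffamily}
\begin{enumerate}
 \item Draw $V$ and $U_r,Z_r$ for $r\le D$.
 \item Form $\bar A=\sum_{r\le D}r^{-1}\,U_r\wedge(Z_r-\sqrt2\,V)$.
 \item Return $\bar\I$, given by \eqref{Series} with $\bar A$ in place of $A$.
\end{enumerate}
\end{sffamily}
We denote the tail by $R=A-\bar A$ and put $\sigma^2=\sum_{r>D}r^{-2}\le1/D$. The
next statement is \cite[Theorem~2.1 and Corollary~2.2]{LR}. All theorems are
proved in Section~\ref{Sec:Proofs}.

\begin{thm}[Convergence for Algorithm~1]\label{Thm1}
 Under (A1) and (A2), for all $t\ge0$, $h>0$ and $D,K\in\mathbb N$,
 \[
  \big(\E\|\I-\bar\I\|_H^2\big)^{1/2}
  \le C_\alpha h\,(\eta^*)^\alpha+\sqrt3\,C_0\tr Q\,\frac{h}{\pi\sqrt D}.
 \]
 Under (B1) and (B2), the last term alone bounds $(\E\|\I^K-\bar\I\|_H^2)^{1/2}$.
\end{thm}

\subsection{Algorithm~2}
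For $v\in\R^K$, let $M_v$ be the matrix of $x\mapsto x\wedge v$, and define
\[
 P_v=M_vM_v^T,\qquad \Sigma_\infty=2(I_L+P_V).
\]
The second algorithm of \cite{LR} adds a Gaussian substitute for $R$.
\begin{sffamily}
\begin{enumerate}
 \item Draw $V$ and $U_r,Z_r$ for $r\le D$.
 \item Form $\bar A$ as in Algorithm~1.
 \item Take $\Upsilon\sim N(0,I_L)$, independent of the variables in step~1, and
 set $\hat A=\bar A+\sigma\sqrt{\Sigma_\infty}\,\Upsilon$.
 \item Return $\hat\I$, given by \eqref{Series} with $\hat A$ in place of $A$.
\end{enumerate}
\end{sffamily}
In the notation of \cite{LR}, we have $x\wedge y=H_K(x\otimes y-y\otimes x)$ and
$M_v=H_K(I_{K^2}-S_K)(I_K\otimes v)$. Thus $\Sigma_\infty$ is their
$\Sigma^I_\infty$, and the factors $\sqrt{\eta_i\eta_j}$ in \eqref{Series} make up
their diagonal matrix $\tilde Q_K$. Step~3 is evaluated by Wiktorsson's formula,
see \cite[Theorem~2.3]{LR}.

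\begin{thm}[Square Root]\label{ThmRoot}
 With $a=\sqrt{1+|V|^2}$, the positive definite square root of $\Sigma_\infty$ is
 \[
  \sqrt{\Sigma_\infty}=\frac{\Sigma_\infty+2aI_L}{\sqrt2\,(1+a)} .
 \]
\end{thm}

The algorithm prescribes the joint law of its inputs, but not how $\Upsilon$ is
related to the discarded coefficients. A mean-square estimate therefore asserts
that $\Upsilon$ can be coupled with $W$ such that the error is small, see
\cite[Section~2.4]{KR}. We call $\Upsilon$ \emph{admissible} if it meets the
requirements of step~3 and is a measurable function of $w^1,\dots,w^K$. The last
property ensures that the approximations in a time stepping scheme are adapted
and that different steps use independent inputs.

\begin{thm}[Convergence for Algorithm~2]\label{Thm2}
 For all $t\ge0$, $h>0$ and $D,K\in\mathbb N$, there is an admissible $\Upsilon$,
 not depending on $\Phi$ or $\Psi$, such that under (A1) and (A2)
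 \[
  \big(\E\|\I-\hat\I\|_H^2\big)^{1/2}
  \le C_\alpha h\,(\eta^*)^\alpha+2C_0\,\kappa_K\frac hD,
  \qquad
  \kappa_K^2=\sum_{1\le i<j\le K}i\,\eta_i\eta_j .
 \]
 Under (B1) and (B2), the last term alone bounds $(\E\|\I^K-\hat\I\|_H^2)^{1/2}$.
\end{thm}

This contains \cite[Theorem~2.4, Corollary~2.5 and Theorem~2.6]{LR}.

\begin{cor}\label{Cor}
 In Theorem~\ref{Thm2}, the term $2C_0\kappa_Kh/D$ may be replaced by either
 expression in \eqref{LRbounds}, where $C_Q$ depends only on $C_0$ and $\tr Q$.
\end{cor}
\begin{proof}
 We have $\kappa_K^2\le(K-1)(\tr Q)^2$. Moreover, $K-1\le K^2(K-1)$ and
 $K\le\tr Q/\eta_K$.
\end{proof}

If $\eta_j\le Cj^{-\rho}$ with $\rho>1$, then
$\kappa_K^2\le C'\sum_{i<K}i^{2-2\rho}$, so $\kappa_K$ is bounded for $\rho>3/2$.
A scheme of order $\gamma$ tolerates an error $O(h^{\gamma+1/2})$ in $\I^K$ per
step, see \cite{HR}. Hence $D\ge h^{1-2\gamma}$ suffices for Algorithm~1, and
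$D\ge\kappa_Kh^{1/2-\gamma}$ suffices for Algorithm~2.

\section{Proofs}\label{Sec:Proofs}
\subsection{Convergence for Algorithm~1}
We first reduce the error of either algorithm to scalar variances. By It\^o's
isometry, the $I_{(i,j)}$ are orthogonal with second moment $h^2/2$, and
$\I=\sum_{i,j\in\J}\sqrt{\eta_i\eta_j}\,I_{(i,j)}b_{ij}$ in $L^2$. If
$(i,j)\notin\J_K^2$, then $\eta_i\le\eta^*$ or $\eta_j\le\eta^*$. Therefore
\begin{equation}\label{Proj}
 \E\|\I-\I^K\|_H^2
 =\frac{h^2}2\sum_{(i,j)\notin\J_K^2}\eta_i\eta_j\|b_{ij}\|_H^2
 \le C_\alpha^2h^2(\eta^*)^{2\alpha}.
\end{equation}
It remains to approximate $\I^K$. Both algorithms are exact for $K=1$, so let
$K\ge2$. We say that an $\R^L$-valued function $e$ of $w^1,\dots,w^K$ obeys the
\emph{sign rule} if, for each $m$, replacing $w^m$ by $-w^m$ negates $e_{ij}$ when
$m\in\{i,j\}$ and leaves it unchanged otherwise.

\begin{lma}\label{Red}
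 Let $e$ be square integrable and obey the sign rule, and let $\I'$ be given by
 \eqref{Series} with $A-e$ in place of $A$. Then
 \[
  \E\|\I^K-\I'\|_H^2\le\frac{C_0^2h^2}{\pi^2}\sum_{i<j}\eta_i\eta_j\,\E[e_{ij}^2].
 \]
\end{lma}
\begin{proof}
 For two different pairs $i<j$ and $k<l$, some index $m$ lies in exactly one of
 them. Negating $w^m$ preserves the law of $w$ and negates $e_{ij}e_{kl}$, so
 $\E[e_{ij}e_{kl}]=0$. Hence the terms of
 $\I^K-\I'=\frac h{2\pi}\sum_{i<j}\sqrt{\eta_i\eta_j}\,e_{ij}(b_{ij}-b_{ji})$ are
 orthogonal, and $\|b_{ij}-b_{ji}\|_H\le2C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
 The error $e=R$ obeys the sign rule. Each $Z_{rj}-\sqrt2\,V_j$ has variance $3$
 and is independent of all $U_{si}$, so $\E[R_{ij}^2]=6\sigma^2\le6/D$. Apply
 Lemma~\ref{Red} with $\sum_{i<j}\eta_i\eta_j\le\frac12(\tr Q)^2$, and then
 \eqref{Proj}.
\end{proof}

\subsection{Square Root}
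\begin{proof}[Proof of Theorem~\ref{ThmRoot}]
 Lagrange's identity $|x\wedge v|^2=|x|^2|v|^2-(x^Tv)^2$ says that
 \begin{equation}\label{Lagrange}
  M_v^TM_v=|v|^2I_K-vv^T .
 \end{equation}
 Since $M_vv=0$, it follows that $P_V^2=(a^2-1)P_V$. The proposed matrix equals
 $\sqrt2\,\big(I_L+P_V/(1+a)\big)$. It is positive definite, and its square is
 $2\big(I_L+\frac{2+(a-1)}{1+a}P_V\big)=\Sigma_\infty$.
\end{proof}

\subsection{Convergence for Algorithm~2}\label{Sec:Main}
If $x$ is a sequence of independent $N(0,1)$ variables and $f\in\ell^2$, the series
$\langle f,x\rangle=\sum_nf(n)x(n)$ converges almost surely and is $N(0,\|f\|^2)$
distributed. Orthonormal vectors $f$ give independent variables. For random $f$
independent of $x$, the same holds conditionally.

\begin{proof}[Proof of Theorem~\ref{Thm2}]
\emph{The coupling.} For $1\le i\le K$, consider the sequences
\[
 x_i=(U_{ri},Z_{ri})_{r>D},\qquad
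 y_i=\Big(-\frac{Z_{ri}}r,\frac{U_{ri}}r\Big)_{r>D},\qquad
 y_0=\Big(\frac{\sqrt2}r,0\Big)_{r>D},
\]
and put $\tau=\sqrt2\,\sigma$. Then $\|y_0\|^2=\E\|y_i\|^2=\tau^2$, and the tail of
the series in \eqref{Series} is
\begin{equation}\label{Tail}
 R_{ij}=\langle y_i,x_j\rangle
 +V_i\langle y_0,x_j\rangle-V_j\langle y_0,x_i\rangle,\qquad i<j .
\end{equation}
The first $i+1$ coordinates of $y_i$ have a joint density and are independent of
$y_0,\dots,y_{i-1}$, so almost surely $y_i$ is not in the span of these $i$
vectors. The Gram--Schmidt process therefore turns $y_0,\dots,y_K$ into
orthonormal vectors $f_0=y_0/\tau,f_1,\dots,f_K$ in $\ell^2$, where $f_i$ depends
only on $x_1,\dots,x_i$. Define $\xi\in\R^K$ and $G\in\R^L$ by
\[
 \xi_j=\langle f_0,x_j\rangle,\qquad
 G_{ij}=\langle f_i,x_j\rangle\quad(1\le i<j).
\]
Let $\mathcal G$ be generated by $V$ and $(U_r,Z_r)_{r\le D}$. Given $\mathcal G$
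and $x_1,\dots,x_{j-1}$, the vectors $f_0,\dots,f_{j-1}$ are fixed and
orthonormal, so $(\xi_j,G_{1j},\dots,G_{j-1,j})$ is standard Gaussian. By
induction on $j$, the vector $(\xi,G)$ is standard Gaussian and independent of
$\mathcal G$. Given $\mathcal G$, the vector $G+V\wedge\xi=G-M_V\xi$ is thus
centered Gaussian with covariance $I_L+P_V=\frac12\Sigma_\infty$. Consequently,
\[
 \Upsilon=\sqrt2\,\Sigma_\infty^{-1/2}\,(G+V\wedge\xi)
\]
is admissible, and $\hat A=\bar A+\tau(G+V\wedge\xi)$. The last two terms in
\eqref{Tail} add up to $\tau(V\wedge\xi)_{ij}$. They cancel in $e=A-\hat A$, which
leaves
\begin{equation}\label{Error}
 e_{ij}=\langle y_i-\tau f_i,\,x_j\rangle,\qquad
 \E[e_{ij}^2]=\E\|y_i-\tau f_i\|^2,\qquad i<j .
\end{equation}

\emph{The estimate.} Let $p_i$ be the orthogonal projection of $y_i$ onto the span
of $f_0,\dots,f_{i-1}$. Since $y_i=p_i+\|y_i-p_i\|f_i$, the triangle inequality
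gives
\[
 \|y_i-\tau f_i\|\le\|p_i\|+\big|\|y_i-p_i\|-\tau\big|
 \le2\|p_i\|+\big|\|y_i\|-\tau\big| .
\]
The coordinates of $y_i$ are centered with variance at most $D^{-2}$, and they are
independent of each other and of $f_0,\dots,f_{i-1}$. Hence
\[
 \E\|p_i\|^2=\sum_{k=0}^{i-1}\E\big[\langle f_k,y_i\rangle^2\big]\le\frac i{D^2}.
\]
Further, $|s-\tau|\le|s^2-\tau^2|/\tau$ for $s\ge0$, so
\[
 \E\big[(\|y_i\|-\tau)^2\big]\le\frac{\Var(\|y_i\|^2)}{\tau^2}
 =\frac{4\sum_{r>D}r^{-4}}{2\sum_{r>D}r^{-2}}\le\frac2{D^2}.
\]
By \eqref{Error} and Minkowski's inequality,
\[
 \E[e_{ij}^2]\le\frac{(2\sqrt i+\sqrt2)^2}{D^2}\le\frac{12\,i}{D^2}.
\]
Finally, negating $w^m$ changes none of the spans in the Gram--Schmidt process. It
therefore negates $x_m$, $y_m$, $f_m$ and fixes $x_k$, $y_k$, $f_k$ for $k\ne m$.
By \eqref{Error}, $e$ obeys the sign rule. As $12/\pi^2<4$, the theorem follows
from Lemma~\ref{Red} and \eqref{Proj}.
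\end{proof}

The proofs are complete. The two remarks below relate the result to other choices
made in the literature.

\begin{remark}
 The algorithm of \cite{MR} draws $\xi$ and $G$ directly and adds
 $\tau(G+V\wedge\xi)$ to $\bar A$. Theorem~\ref{Thm2} therefore holds for that
 algorithm as well.
\end{remark}

\begin{remark}
 The analysis in \cite{Wik,LR} uses another admissible vector, namely
 \[
  \Upsilon'=\sigma^{-1}\Sigma^{-1/2}R,\qquad
  \Sigma=\sigma^{-2}\sum_{r>D}r^{-2}P_{Y_r},\qquad Y_r=Z_r-\sqrt2\,V .
 \]
 Here $\Sigma$ is invertible because the $Y_r$ span $\R^K$ almost surely, and
 $\Upsilon'$ is standard Gaussian given $\mathcal G$ and all $Z_r$. The choice
 makes no difference to a simulation. Still, Corollary~\ref{Cor} is also true for
 $\Upsilon'$, by Lemma~\ref{Red} and the following condensed form of Wiktorsson's
 argument.

 The error is $e=\sigma X\Upsilon'$ with $X=\sqrt\Sigma-\sqrt{\Sigma_\infty}$. Take
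 the Frobenius product of
 $\Sigma-\Sigma_\infty=\sqrt\Sigma\,X+X\sqrt{\Sigma_\infty}$ with $X$. Since
 $\Sigma_\infty\ge2I_L$, this gives $\sqrt2\,\|X\|_F\le\|\Sigma-\Sigma_\infty\|_F$.
 Given $V$, the $P_{Y_r}$ are independent with mean $\Sigma_\infty$, and
 $\|P_y\|_F^2=(K-1)|y|^4$ by \eqref{Lagrange}. Thus
 \[
  \E|e|^2=\sigma^2\,\E\|X\|_F^2
  \le\frac{\sum_{r>D}r^{-4}}{2\sigma^2}\,(K-1)\,\E|Y_1|^4
  \le\frac{9L(K+2)}{D^2}.
 \]
 A signed permutation of $w^1,\dots,w^K$ acts on $R$ by a signed permutation matrix
 of order $L$. It conjugates $\Sigma$ and $\Sigma_\infty$ by this matrix, so it acts
 on $e$ as it does on $R$. Hence $e$ obeys the sign rule, and its $L$ entries have
 the same second moment (compare \cite{KR}), which is at most
 $9(K+2)/D^2\le36(K-1)/D^2$. Lemma~\ref{Red} now gives the estimates of
 Theorem~\ref{Thm2} with $\sqrt{K-1}\,\tr Q$ in place of $\kappa_K$, which is all
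 that Corollary~\ref{Cor} needs.
\end{remark}

\end{document}
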